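\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\WT}{W_{\cT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The double-affine Bruhat order beyond the Tits cone]{On the double-affine Bruhat order: length and covers beyond the Tits cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

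\begin{abstract}
For any Kac-Moody group $\bG$, we extend the length function of Muthiah and Orr from the semigroup $\cT\rtimes W$ to the group $P\rtimes W$, where $P$ is the full coweight lattice. The extension grades every Bruhat interval of finite length. We prove that the Bruhat preorder on $P\rtimes W$ is a partial order if and only if $\bG$ is symmetrizable. This order is graded by $\ZZ^2$ in affine and symmetrizable hyperbolic type, but for some symmetrizable $\bG$ of rank four it has no grading at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bruhat order and previous work}

Fix a Kac-Moody group $\bG$ with Weyl group $W$, coweight lattice $P$ and integral Tits cone $\cT\subset P$. The group $W_P=P\rtimes W$ acts on the $\bG$-affine roots, and each such root $a$ has a reflection $s_a\in W_P$. When $a$ and $x(a)$ are both positive we write $x\to xs_a$ and call this an {\bf arrow}. The arrows generate the {\bf Bruhat preorder} $\leq$.

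Braverman, Kazhdan and Patnaik \cite{BKP} introduced this relation, for affine $\bG$, on the semigroup $\WT=\cT\rtimes W$. Muthiah \cite{M} showed that it is a partial order on $\WT$ for every $\bG$. Muthiah and Orr \cite{MO} then proved that a length function $\ell:\WT\to\ZZ$ is strictly compatible with it. They did so by attaching to each arrow a nonempty set of roots $\Inv^{++}_x(s_a)$ and showing that
\begin{align}\label{eq:MO}
\ell(xs_a)-\ell(x)=\#\Inv^{++}_x(s_a).
\end{align}
They also proved that $\ell$ is a grading in untwisted affine ADE type, and conjectured this in general. The conjecture was proved by Philippe \cite{P}. Intervals in $\WT$ are finite, by Welch \cite{W} in affine ADE type and by H\'ebert and Philippe \cite{HP} in general.

All of these results are confined to the Tits cone, because the definition of $\ell$ uses the dominant conjugate of a coweight. The preorder needs no such restriction. Philippe \cite{P} defines it on $W_P$, notes that it might fail to be an order there, and proposes studying it. The larger group is also natural from the algebraic side: it indexes the Bernstein basis of the affine Hecke algebra of a Kac-Moody group, whose level-zero part in affine type gives Cherednik's double affine Hecke algebra (see \cite{DLM}).

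\subsection{Leaving the Tits cone}

Call an arrow {\bf finite} or {\bf infinite} according to the size of $\Inv^{++}_x(s_a)$. An interval $[x,y]$ has {\bf finite length} if the paths of arrows from $x$ to $y$ have bounded length. Our main result removes the Tits cone hypothesis from the theorems of Muthiah--Orr and Philippe.

\begin{Theorem}[Theorem \ref{thm:main} below]
For any Kac-Moody group $\bG$, the function $\ell$ extends to a function $W_P\to\ZZ$ that satisfies \eqref{eq:MO} for every finite arrow. Between the two ends of an infinite arrow there is an infinite chain. Every interval of finite length in $W_P$ is a poset graded by $\ell$.
\end{Theorem}

This is the most one can ask of a $\ZZ$-valued length. If an interval carries any $\ZZ$-valued function that increases along arrows, then it has finite length, so $\ell$ is such a function and is a grading. Corollary \ref{cor:lower} determines the largest lower set of $W_P$ on which such a function exists.

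The difficulty is to replace the term $\pa{\mu_+}{2\rho}$ in the definition of $\ell$ when $\mu$ has no dominant conjugate $\mu_+$. We study the signs that $\mu$ takes on the roots, up to finitely many exceptions. For $\mu\notin\cT\cup-\cT$ we show that the reflections which move coweights with this sign pattern, while preserving the pattern, generate a \emph{finite} group. Summing over the orbits of that group gives the missing term.

\subsection{Antisymmetry}

Symmetrizability plays no role on $\WT$. On $W_P$ it is decisive.

\begin{Theorem}[Theorem \ref{thm:order} below]
The Bruhat preorder on $W_P$ is a partial order if and only if $\bG$ is symmetrizable. In that case it is strictly compatible with an explicit function to $\ZZ^2$, ordered lexicographically.
\end{Theorem}

\subsection{Classifying covers}

For symmetrizable $\bG$ it is natural to ask whether the covering conjecture of \cite{MO} holds on all of $W_P$, once lengths may lie in a larger ordered group. The main theorem shows that every cover is an arrow with $\#\Inv^{++}_x(s_a)=1$. The converse depends on $\bG$.

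\begin{Theorem}[Theorems \ref{thm:graded} and \ref{thm:counter} below]
If $\bG$ is of affine or symmetrizable hyperbolic type, then $W_P$ is graded by $\ZZ^2$, and its covers are exactly the arrows with $\#\Inv^{++}_x(s_a)=1$. There is a symmetrizable $\bG$ of rank four for which $W_P$ is not graded by any totally ordered abelian group. There is one of rank five for which an arrow with $\#\Inv^{++}_x(s_a)=1$ is not a cover.
\end{Theorem}

We do not classify the symmetrizable $\bG$ for which $W_P$ is graded; see Section \ref{sec:questions}.

\subsection{A remark about sources}

We use \eqref{eq:MO} on $\WT$ as an input. The method of counting inversions over the orbits of a reflection is taken from \cite{MO}, and the chains of Lemma \ref{lem:chains} appear there in the simply-laced case. We do not use Philippe's theorem, which is recovered along the way, but the word ``vectorial'' is borrowed from \cite{P}. On a single coset $\pi^\mu W$, the function $\ell_0$ below is a twisted length in the sense of Dyer \cite{D}. The minimization in Lemma \ref{lem:unbounded} is modeled on the proof of \cite[Proposition 5.8]{K}.

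\section{Notation}

\subsection{Roots}

The simple coroots $\alpha_i^\vee\in P$ and simple roots $\alpha_i\in\mathrm{Hom}(P,\ZZ)$, for $i$ in a finite set $I$, are two linearly independent families. We assume that the Cartan matrix is indecomposable; Remark \ref{rem:decomposable} removes this assumption. ``Root'' means real root, $\Delta\supset\Delta^+$ are the sets of roots and positive roots, and $\Inv(w)=\{\gamma\in\Delta^+\mid w\gamma<0\}$. ``Almost all'' means all but finitely many. We use three standard facts.
\begin{enumerate}
\item[(F1)] For $\beta,\gamma\in\Delta$, the integers $\pa{\beta^\vee}{\gamma}$ and $\pa{\gamma^\vee}{\beta}$ are both positive, both zero, or both negative \cite[Lemma 1.1.10]{B}.
\item[(F2)] A coweight $\mu$ lies in $\cT$ if and only if $\pa\mu\gamma\geq0$ for almost all $\gamma\in\Delta^+$ \cite[Proposition 3.12]{K}.
\item[(F3)] In indefinite type there is a positive combination $\alpha$ of all the simple roots with $\pa{\alpha_i^\vee}{\alpha}<0$ for every $i$ \cite[Theorem 4.3]{K}.
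\end{enumerate}

A $\bG$-affine root is an expression $a=\beta+n\pi$ with \emph{classical part} $\beta\in\Delta$ and \emph{degree} $\deg a=n\in\ZZ$. It is positive if $n>0$, or if $n=0$ and $\beta>0$. The group $W_P$ acts by
\[
\pi^\mu w(\beta+n\pi)=w\beta+(n+\pa\mu{w\beta})\pi .
\]
Put $s_a=\pi^{n\beta^\vee}s_\beta$. Then $xs_ax^{-1}=s_{x(a)}$ and $s_a(b)=b-\pa{a^\vee}{b}a$, where $\pa{a^\vee}{b}$ denotes the pairing of the classical parts.

\subsection{Arrows}

It is convenient to multiply on the left. Thus $x\to y$ if and only if $y=s_ax$ with $a>0$ and $x^{-1}(a)>0$. For such an arrow put
\[
Z_x=\{b\mid b>0,\ x^{-1}(b)>0\},\qquad E(x,y)=\{b\in Z_x\mid -s_a(b)\in Z_x\}.
\]
The set $\Inv^{++}_x(s_{x^{-1}(a)})$ of \cite{MO} is $x^{-1}E(x,y)$. Note that $E(x,y)$ contains $a$, and that $b\mapsto-s_a(b)$ is an involution of $E(x,y)$ fixing only $a$.

Let $y=\pi^\mu w$, $\beta\in\Delta$ and $m=\pa\mu\beta$. For $a=\beta+(m-k)\pi$ we have $y^{-1}(a)=w^{-1}\beta-k\pi$. So the arrows ending in $y$ are
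\begin{align}\label{eq:arrow}
\pi^{\nu}s_\beta w\to\pi^\mu w,\qquad \nu=\mu-k\beta^\vee,\quad 0\leq k\leq m,
\end{align}
subject to $w^{-1}\beta<0$ if $k=0$, and to $\beta>0$ if $k=m$. We say that this arrow has \emph{type} $(\mu,\beta,k)$, and we keep the letters $m$, $\nu$, $a$ for the associated data. The arrow is \emph{vectorial} if $k\in\{0,m\}$, that is, if $a$ or $x^{-1}(a)$ has degree zero. Otherwise it is \emph{proper}. Since $\nu$ lies on the segment $[\mu,s_\beta\mu]$, both $\cT\rtimes W$ and $(-\cT)\rtimes W$ are lower sets.

\begin{Lemma}\label{lem:translate}
If $1\leq k\leq\pa\mu\beta-2$, then for every $w\in W$ there is a path of two arrows from $\pi^{\mu-k\beta^\vee}w$ to $\pi^\mu w$. If $k\geq2$, its upper arrow can be taken of type $(\mu,\beta,1)$.
\end{Lemma}

\begin{proof}
If $k\geq2$, or if $k=1$ and $w^{-1}\beta>0$, pass through $\pi^{\mu-\beta^\vee}s_\beta w$. If $k=1$ and $w^{-1}\beta<0$, pass through $\pi^\mu s_\beta w$. In each case both steps have the form \eqref{eq:arrow}.
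\end{proof}

\section{The length functions $\ell_0$ and $\ell$}

\subsection{The main theorem}

For every $\pi^\mu w\in W_P$ define
\[
\ell_0(\pi^\mu w)=\#\{\gamma\in\Inv(w^{-1})\mid\pa\mu\gamma\geq0\}-\#\{\gamma\in\Inv(w^{-1})\mid\pa\mu\gamma<0\}.
\]
For $\mu\in\cT$ put $H(\mu)=\lfloor\pa{\mu_+}{2\rho}\rfloor$, where $\mu_+$ is the dominant conjugate of $\mu$ and $\rho$ is a sum of fundamental weights. The length on $\WT$ is
\begin{align}\label{eq:length}
\ell(\pi^\mu w)=H(\mu)+\ell_0(\pi^\mu w).
\end{align}
By \cite[Theorem 3.4]{MO}, every arrow $x\to y$ in $\WT$ is finite and satisfies $\ell(y)-\ell(x)=\#E(x,y)$. In Section \ref{subsec:H} we extend $H$ to $P$, and then \eqref{eq:length} defines $\ell$ on $W_P$.

\begin{Theorem}\label{thm:main}
Let $x\to y$ be an arrow in $W_P$.
\begin{enumerate}
\item If it is finite, then $\ell(y)-\ell(x)=\#E(x,y)$.
\item If it is finite and $\#E(x,y)>1$, then there is a path of three finite arrows from $x$ to $y$.
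\item If it is infinite, then there are paths $x\to x_1\to\dots\to x_n\to y_n\to\dots\to y_1\to y$ for all $n$, where $x_1,x_2,\dots$ are distinct.
\end{enumerate}
Consequently every interval of finite length in $W_P$ is a poset on which $\ell$ is strictly increasing and each cover raises $\ell$ by one.
\end{Theorem}

\subsection{A counting formula}

The walls that cross the open segment from $\mu$ to $s_\beta\mu$ are given by
\[
C(\mu,\beta)=\{\gamma\in\Delta\mid\pa\mu\gamma\pa{s_\beta\mu}\gamma<0\}.
\]
For an arrow of type $(\mu,\beta,k)$ and an orbit $O$ of the involution $\gamma\mapsto|s_\beta\gamma|$ of $\Delta^+$, put
\[
D_O=\sum_{\gamma\in O}\bigl(|\pa\mu\gamma|-|\pa\nu\gamma|\bigr),\qquad D(\mu,\beta,k)=\sum_OD_O .
\]
Write $\nu=(1-t)\mu+t\,s_\beta\mu$. The triangle inequality gives $D_O\geq0$, with $D_O>0$ exactly when the arrow is proper and $O\subset C(\mu,\beta)$.

\begin{Proposition}\label{prop:count}
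For an arrow $x\to y$ of type $(\mu,\beta,k)$ we have, in $\ZZ\cup\{\infty\}$,
\[
\#E(x,y)=\ell_0(y)-\ell_0(x)+D(\mu,\beta,k).
\]
In particular, the arrow is finite if and only if it is vectorial or $C(\mu,\beta)$ is finite. Moreover $\pa{a^\vee}{b}>0$ for all $b\in E(x,y)$.
\end{Proposition}

\begin{proof}
Put $s=s_a$. Fix an orbit $O$, and let $\widetilde O$ be the $s$-stable set of $\bG$-affine roots with classical part in $\pm O$. For $z=\pi^\lambda u$, let $n_z$ be the number of $b\in\widetilde O$ with $b>0$ and $z^{-1}(b)<0$. A direct count gives
\[
n_z=\sum_{\gamma\in O}\bigl(|\pa\lambda\gamma|+e_z(\gamma)\bigr),
\]
where $e_z(\gamma)\in\{0,\pm1\}$ is the contribution of $\gamma$ to $\ell_0(z)$.

Let $\chi$ be the indicator function of the positive $\bG$-affine roots, and set
\[
f(b)=\chi(b)-\chi(sb),\qquad f'(b)=\chi(x^{-1}b)-\chi(x^{-1}sb).
\]
These functions have finite support in $\widetilde O$ and change sign under $s$. As $y^{-1}=x^{-1}s$,
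\[
n_y-n_x=\sum_{b\in\widetilde O}\chi(b)f'(b)=\frac12\sum_{b\in\widetilde O}f(b)f'(b).
\]
If $f(b)=1$, then $\pa{a^\vee}{b}a=b-sb$ is a sum of two positive roots, so $\pa{a^\vee}{b}>0$. Likewise $f(b)=-1$ forces $\pa{a^\vee}{b}<0$. The same holds for $f'$, since $x^{-1}(a)>0$. Hence $ff'\geq0$, and the right-hand side counts the $b\in\widetilde O$ with $f(b)=f'(b)=1$. These are the elements of $E(x,y)\cap\widetilde O$. Summing over $O$ proves the formula.
\end{proof}

Since $C(-\mu,-\beta)=C(\mu,\beta)$, every arrow with $\mu\in\cT\cup-\cT$ is finite.

\section{Finite arrows outside the Tits cone}

\subsection{Sign patterns}

For $\lambda,\mu\in P\otimes\RR$, write $\lambda\approx\mu$ if $\pa\lambda\gamma$ and $\pa\mu\gamma$ have the same sign ($+$, $0$ or $-$) for almost all $\gamma\in\Delta$. This equivalence relation is $W$-invariant. If $s_\beta\mu\approx\mu$, then every point of $[\mu,s_\beta\mu]$ is equivalent to $\mu$. Put $P^\circ=P\setminus(\cT\cup-\cT)$. By (F2), a coweight equivalent to an element of $P^\circ$ lies in $P^\circ$. Define
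\[
R(\mu)=\{\beta\in\Delta\mid s_\beta\mu\approx\mu,\text{ and }\pa\lambda\beta\neq0\text{ for some }\lambda\in P\text{ with }\lambda\approx\mu\}.
\]

\begin{Proposition}\label{prop:rigid}
Let $\mu\in P^\circ$.
\begin{enumerate}
\item[(a)] If $\pa\mu\beta\neq0$ and $C(\mu,\beta)$ is finite, then $\beta\in R(\mu)$.
\item[(b)] The set $R(\mu)$ is finite.
\end{enumerate}
\end{Proposition}

In finite type $P^\circ$ is empty. In affine type, with null root $\delta$, every $\mu\in P^\circ$ has level $\pa\mu\delta=0$, and $\Delta+r\delta=\Delta$ for some $r>0$ \cite[Propositions 5.8 and 6.3]{K}. If $\pa\mu\beta\neq0$, then $C(\mu,\beta)$ contains $\beta+\ZZ r\delta$. So (a) is vacuous and $R(\mu)$ is empty. In the next two subsections $\bG$ is of indefinite type.

\subsection{Two lemmas}

\begin{Lemma}\label{lem:unbounded}
Let $\mu\in P\setminus\cT$, and let $\theta\in\cT$ be a coweight not fixed by $W$. Then $\mu$ is unbounded below on $\{\eta\in\Delta^+\mid\pa\theta\eta>0\}$.
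\end{Lemma}

\begin{proof}
Each element of $W$ changes the sign of finitely many roots, so we may assume that $\theta$ is dominant. The set is then $\Delta^+\setminus\Delta_J$, where $\Delta_J$ is the standard parabolic subsystem for some $J\subsetneq I$. Suppose that some $\mu\in P\setminus\cT$ is bounded below on such a set, and choose the pair $(\mu,J)$ with $J$ minimal.

Suppose $J\neq\varnothing$, and choose $i\notin J$ adjacent to $J$. The group $W_J$ preserves $\Delta^+\setminus\Delta_J$, so the integer-valued function $\mu$ attains a minimum on $W_J\alpha_i$. After conjugating $\mu$ by $W_J$, the minimum is attained at $\alpha_i$. Let $J'\subsetneq J$ consist of the nodes not adjacent to $i$. For $\gamma\in\Delta_J^+\setminus\Delta_{J'}$ we have $\pa{\gamma^\vee}{\alpha_i}<0$, so $\pa\mu{s_\gamma\alpha_i}\geq\pa\mu{\alpha_i}$ gives $\pa\mu\gamma\geq0$. Thus $\mu$ is bounded below on $\Delta^+\setminus\Delta_{J'}$, against minimality.

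Hence $\mu$ is bounded below on $\Delta^+$. By (F2) there are distinct $\gamma_n\in\Delta^+$ with $\pa\mu{\gamma_n}\leq-1$. For $\alpha$ as in (F3) we have $\pa{\gamma_n^\vee}{\alpha}\to-\infty$. So for some $i$, $\pa{\gamma_n^\vee}{\alpha_i}\to-\infty$ along a subsequence. Along it the roots $s_{\gamma_n}\alpha_i$ are eventually positive and $\pa\mu{s_{\gamma_n}\alpha_i}\to-\infty$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:dihedral}
Every infinite set $S\subset\Delta$ contains roots $\beta_1,\beta_2$ such that $W'=\langle s_{\beta_1},s_{\beta_2}\rangle$ is infinite. They can be chosen so that $W'\{\beta_1,\beta_2\}$ is a rank-two Kac-Moody root system with simple roots $\gamma,\gamma'\in\Delta^+$, and the following hold.
\begin{enumerate}
\item[(i)] If $u\lambda\approx\lambda$ for all $u\in W'$, then $\pa{u\lambda}{\gamma}\pa{u\lambda}{\gamma'}\geq0$ for some $u\in W'$.
\item[(ii)] Some positive integral combination $\theta$ of $\gamma^\vee$ and $\gamma'^\vee$ satisfies $\pa\theta\gamma\leq0$ and $\pa\theta{\gamma'}\leq0$. It lies in $-\cT$ and is not fixed by $W$.
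\end{enumerate}
\end{Lemma}

\begin{proof}
We first find non-proportional $\beta_1,\beta_2\in S$ with $\pa{\beta_1^\vee}{\beta_2}\pa{\beta_2^\vee}{\beta_1}\geq4$. If there are none, then by (F1) all pairings between elements of $S$ are bounded. The coroots of $S$ span a finite-dimensional space, so two distinct elements of $S$ pair equally with all of these coroots. Their two mutual pairings then equal $2$, a contradiction.

After changing the sign of $\beta_2$ if necessary, both pairings are negative. Then $\beta_1,\beta_2$ are simple roots of an infinite rank-two system with Weyl group $W'$.

Let $\lambda$ be as in (i), and suppose that $\pa\lambda{u\beta_1}\pa\lambda{u\beta_2}<0$ for all $u\in W'$. Replacing $u$ by $us_{\beta_1}$ or $us_{\beta_2}$ negates one factor, and so changes the signs of both. Hence the sign of $\pa\lambda{u\beta_1}$ is $\det(u)$ times that of $\pa\lambda{\beta_1}$. Then $s_{\beta_1}$ reverses the sign of $\lambda$ on the infinite set $W'\beta_1$, contradicting $s_{\beta_1}\lambda\approx\lambda$.

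Taking $\lambda$ regular dominant, we find $u$ for which $u\beta_1$ and $u\beta_2$ have the same sign. Let $(\gamma,\gamma')=\pm(u\beta_1,u\beta_2)$ be the positive pair. The argument of the last paragraph, applied to this pair, gives (i).

For (ii), put $p=-\pa{\gamma^\vee}{\gamma'}$, $q=-\pa{\gamma'^\vee}{\gamma}$ and $\theta=q\gamma^\vee+2\gamma'^\vee$. Then $\pa\theta\gamma=0$ and $\pa\theta{\gamma'}=4-pq\leq0$. If $\pa\theta{\alpha_i}>0$, then $\alpha_i\notin\{\gamma,\gamma'\}$. So $(s_i\gamma,s_i\gamma',s_i\theta)$ is a triple of the same kind, and $s_i\theta$ has smaller positive height. By induction $\theta$ is conjugate to an antidominant coweight. It is not fixed by $W$, since $\pa\theta\alpha<0$ for $\alpha$ as in (F3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

\begin{proof}[Proof of (a)]
We may assume $m=\pa\mu\beta>0$. The signs of $\mu$ and $s_\beta\mu$ differ only on $C(\mu,\beta)\cup S\cup s_\beta S$, where
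\[
S=\{\eta\in\Delta\mid\pa\mu\eta=0\neq\pa{\beta^\vee}\eta\}.
\]
So it suffices to show that $S$ is finite. Suppose it is not, and apply Lemma \ref{lem:dihedral}. The group $W'$ fixes $\mu$, and $\beta^\vee$ is nonzero on the span of $\gamma,\gamma'$. Hence there are a sign $\eps$ and distinct positive roots $\gamma_n$ of the rank-two system with $\eps\pa{\beta^\vee}{\gamma_n}\geq1$. Both coefficients of $\gamma_n^\vee$ with respect to $\gamma^\vee,\gamma'^\vee$ tend to $+\infty$.

Lemma \ref{lem:unbounded}, applied to $-\eps\mu$ and $-\theta$, gives $\eta\in\Delta^+$ with $\pa\theta\eta<0$ and with $\eps\pa\mu\eta$ positive and as large as we like. As $\mu$ is constant on $W'\eta$, we may arrange that this orbit misses the finite set $\Inv(s_\gamma)\cup\Inv(s_{\gamma'})$. The orbit then consists of positive roots. It is not a single point, because $\pa\theta\eta\neq0$.

Replace $\eta$ by an element of least height in the orbit. Then $\pa{\gamma^\vee}\eta$ and $\pa{\gamma'^\vee}\eta$ are nonpositive and not both zero, so $\pa{\gamma_n^\vee}\eta\to-\infty$. The roots $\eta_n=s_{\gamma_n}\eta$ therefore satisfy
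\[
\eps\pa\mu{\eta_n}=\eps\pa\mu\eta>0,\qquad
\eps\pa{s_\beta\mu}{\eta_n}=\eps\pa\mu\eta-m\eps\pa{\beta^\vee}{\eta_n}\to-\infty .
\]
So $C(\mu,\beta)$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $R(\mu)$ is infinite, and apply Lemma \ref{lem:dihedral} to it. The group $W'$ preserves the class of $\mu$, and some coweight $\lambda\approx\mu$ is nonzero on the span of $\gamma,\gamma'$. By (i), after replacing $\lambda$ by some $\pm u\lambda$, the numbers $\pa\lambda\gamma$ and $\pa\lambda{\gamma'}$ are nonnegative and not both zero. We still have $\lambda\in P^\circ$ and $s_\gamma\lambda\approx\lambda\approx s_{\gamma'}\lambda$.

Let $\eta$ be a root with $\pa\theta\eta<0$. One of $\gamma^\vee,\gamma'^\vee$ is negative on $\eta$, and the corresponding reflection adds to $\eta$ a positive multiple of $\gamma$ or $\gamma'$. By (ii), $\theta$ is again negative on the new root. So the process continues forever. It uses $s_\gamma$ and $s_{\gamma'}$ alternately, and $\lambda$ tends to $+\infty$ along it.

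By Lemma \ref{lem:unbounded} we can start from roots $\eta$ of arbitrarily large height with $\pa\lambda\eta<0$. Hence $s_\gamma$ or $s_{\gamma'}$ changes the sign of $\lambda$ at roots of arbitrarily large height. This contradicts $s_\gamma\lambda\approx\lambda\approx s_{\gamma'}\lambda$.
\end{proof}

\subsection{Extending the length function}\label{subsec:H}

Let $\bG$ again be of any type. For $\mu\in-\cT\setminus\cT$ put $H(\mu)=H(-\mu)$.

For $\mu\in P^\circ$, the set $R(\mu)$ depends only on the class of $\mu$, and $R(w\mu)=wR(\mu)$. The group $U(\mu)$ generated by the $s_\beta$ with $\beta\in R(\mu)$ preserves this class, so it preserves $R(\mu)$. It is thus generated by a finite set of involutions that is closed under conjugation. By Dietzmann's lemma \cite[14.5.7]{R} it is finite. Define
\begin{align}\label{eq:H}
H(\mu)=\frac12\sum_{\Omega}\Bigl(\sum_{\gamma\in\Omega}|\pa\mu\gamma|-\Bigl|\sum_{\gamma\in\Omega}\pa\mu\gamma\Bigr|\Bigr),
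\end{align}
where $\Omega$ runs over the orbits of $U(\mu)$ on $\Delta$. Each bracket is an even integer. Almost all brackets vanish, because $\mu$ has constant sign on almost all orbits. We have now defined a $W$-invariant function $H:P\to\ZZ$.

\begin{Proposition}\label{prop:H}
A finite arrow of type $(\mu,\beta,k)$ satisfies $H(\mu)-H(\nu)=D(\mu,\beta,k)$.
\end{Proposition}

\begin{proof}
Both sides vanish for a vectorial arrow, so let the arrow be proper. If $\mu\in\cT$, compare Proposition \ref{prop:count} with the formula of Muthiah and Orr.

Let $\mu\in-\cT\setminus\cT$. Both $\mu$ and $s_\beta\mu$ are nonpositive on almost all positive roots, and $\nu$ lies strictly between them. If $\nu$ were in $\cT$, then $\mu$ would vanish on almost all roots and so lie in $\cT$. Hence $\nu\in-\cT\setminus\cT$. Now apply the previous case to an arrow of type $(-\mu,-\beta,k)$.

Let $\mu\in P^\circ$. By Proposition \ref{prop:rigid}(a) we have $\beta\in R(\mu)$. So $\nu\approx\mu$ and $U(\nu)=U(\mu)$. Each $\Omega$ is stable under $s_\beta$, so $\beta^\vee$ vanishes on $\sum_{\gamma\in\Omega}\gamma$. The second terms in the brackets of \eqref{eq:H} therefore agree for $\mu$ and $\nu$. Grouping the remaining terms into orbits of $s_\beta$ gives $D(\mu,\beta,k)$.
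\end{proof}

\section{Refining arrows and proof of Theorem \ref{thm:main}}

Throughout this section $x\to y$ is an arrow of type $(\mu,\beta,k)$, with $y=\pi^\mu w$, $s=s_a$ and $E=E(x,y)$.

\begin{Lemma}\label{lem:chains}
Let $b\in E$ and $t=s_b$.
\begin{enumerate}
\item[(i)] If $t(a)>0$, then $x\to tx\to tsx\to y$.
\item[(ii)] If $x^{-1}t(a)>0$, then $x\to tx\to stx\to y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i) the three steps are reflections in the positive roots $b$, $t(a)$, $b$. The inverses of $x$, $tx$, $tsx$ send these to $x^{-1}(b)$, $x^{-1}(a)$, $-x^{-1}s(b)$, which are positive. In (ii) the roots are $b$, $a$, $-s(b)$, and their images are $x^{-1}(b)$, $x^{-1}t(a)$, $x^{-1}(b)$.
\end{proof}

For $b=\gamma+n\pi$ we will use the formulas
\begin{equation}\label{eq:degrees}
\begin{gathered}
\deg x^{-1}(b)=n-\pa\nu\gamma,\qquad \deg y^{-1}(b)=n-\pa\mu\gamma,\\
\deg s(b)=n-(m-k)\pa{\beta^\vee}\gamma=\deg x^{-1}(b)+\pa{s_\beta\mu}\gamma .
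\end{gathered}
\end{equation}

\subsection{Infinite arrows}

\begin{Proposition}\label{prop:infinite}
If $x\to y$ is infinite, there is a path $x\to x_1\to y_1\to y$ whose outer arrows are vectorial and whose middle arrow is infinite.
\end{Proposition}

\begin{proof}
The arrow is proper, and infinitely many $\gamma$ satisfy $\pa\mu\gamma>0>\pa{s_\beta\mu}\gamma$. This condition is preserved by $\gamma\mapsto-s_\beta\gamma$. For almost all $\gamma$, the roots $\gamma$, $s_\beta\gamma$ and $w^{-1}s_\beta\gamma$ are all positive or all negative, and the same holds for $-s_\beta\gamma$. So we may choose $\gamma$ satisfying the condition with $\gamma>0$ and $w^{-1}s_\beta\gamma>0$. Note that $\pa{\beta^\vee}\gamma>0$.

Put $n=\max(0,\pa\nu\gamma)$ and $b=\gamma+n\pi$. Then $b$ and $x^{-1}(b)$ are positive, and one of them has degree zero. By \eqref{eq:degrees}, both $s(b)$ and $y^{-1}(b)=x^{-1}s(b)$ have negative degree. Hence $b\in E$. Let $t=s_b$.

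If $\deg b=0$, then $t\in W$ and $\deg t(a)=m-k>0$. Lemma \ref{lem:chains}(i) gives $x\to tx\to ty\to y$, with middle arrow of type $(t\mu,t\beta,k)$. If $\deg x^{-1}(b)=0$, then $t'=x^{-1}tx\in W$ and $\deg x^{-1}t(a)=\deg x^{-1}(a)=k>0$. Lemma \ref{lem:chains}(ii) gives $x\to xt'\to yt'\to y$, with middle arrow of type $(\mu,\beta,k)$. In both cases the outer arrows are vectorial, and the middle one is infinite by Proposition \ref{prop:count}.
\end{proof}

\subsection{Finite arrows}

\begin{Proposition}\label{prop:finite}
If $1<\#E<\infty$, there is a path of three finite arrows from $x$ to $y$.
\end{Proposition}

\begin{proof}
We first show that Lemma \ref{lem:chains} applies to some $b\in E\setminus\{a\}$. Suppose it does not. Then for every such $b$ the root
\[
b^*=-s_b(a)=jb-a,\qquad j=\pa{b^\vee}{a},
\]
lies in $Z_x$. Here $j\geq1$ by Proposition \ref{prop:count} and (F1). Since $(-sb)^*=-s(b^*)$, we get $b^*\in E$. Also $b^*\neq a$, as $b$ is not proportional to $a$.

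The linear map $\varphi=1+s$ has kernel $\RR a$, and $\varphi(b^*)=j\varphi(b)$. Fix a norm. Choose $b\in E\setminus\{a\}$ with $\|\varphi(b)\|$ maximal and, subject to this, with $\pa{a^\vee}{b}$ minimal. Maximality forces $j=1$. But then $\pa{a^\vee}{b^*}=\pa{a^\vee}{b}-2$, against minimality.

So there is a path of three arrows, and it remains to see that they can be taken finite.

Suppose $\deg a=0$. Every $b\in E$ satisfies $b>0>s(b)$ and $\deg s(b)=\deg b$, so $\deg b=0$. The three arrows are then vectorial. If $\deg x^{-1}(a)=0$, the same reasoning applies to $x^{-1}(b)$. If $\mu\in\cT\cup-\cT$, all arrows below $y$ are finite.

We are left with a proper arrow and $\mu\in P^\circ$. If some $b\in E$ has degree zero, use this $b$ instead. As in the proof of Proposition \ref{prop:infinite}, we obtain two vectorial arrows and one of type $(t\mu,t\beta,k)$, and all three are finite.

Otherwise, let $\gamma$ be the classical part of the root $b$ found above. Both $b$ and $-s(b)$ have positive degree, so \eqref{eq:degrees} gives
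\[
\pa\mu\gamma\geq\deg b>0>\deg s(b)\geq\pa{s_\beta\mu}\gamma .
\]
Thus $s_\gamma$ fixes a point of $[\mu,s_\beta\mu]$. By Proposition \ref{prop:rigid}(a) this point is equivalent to $\mu$. Hence the group $\langle s_\beta,s_\gamma\rangle$ preserves the class of $\mu$. Now an arrow of type $(\mu',\beta',k')$ with $\mu'\approx\mu\approx s_{\beta'}\mu$ is finite, and its lower coweight is again equivalent to $\mu$. Descending from $y$, we see that all three arrows are finite.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:count} and \ref{prop:H}, and part (2) is Proposition \ref{prop:finite}. For (3), iterate Proposition \ref{prop:infinite}. The $x_n$ are distinct because $\ell$ increases along vectorial arrows.

In an interval of finite length every arrow is finite, by (3). By (1), $\ell$ is strictly increasing there, so the interval is a poset. A cover is an arrow, and by (1) and (2) it raises $\ell$ by one.
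\end{proof}

\begin{Corollary}\label{cor:lower}
Let $X_0$ be the set of $\pi^\mu w$ such that either $\mu\in\cT\cup-\cT$, or $\bG$ is affine and $|\pa\mu\gamma|\leq1$ for all $\gamma\in\Delta$. Then $X_0$ is a lower set graded by $\ell$. It contains every lower set that carries a $\ZZ$-valued function increasing strictly along arrows.
\end{Corollary}

\begin{proof}
If $|\pa\mu\gamma|\leq1$ for all $\gamma$, then only vectorial arrows end in $\pi^\mu w$. So $X_0$ is a lower set and all its arrows are finite. Now let $\pi^\mu w\notin X_0$. There is a root $\beta\notin R(\mu)$ with $\pa\mu\beta\geq2$. This is clear in affine type, where $R(\mu)$ is empty. In indefinite type it follows from Lemma \ref{lem:unbounded} and Proposition \ref{prop:rigid}(b). The arrow of type $(\mu,\beta,1)$ is infinite by Proposition \ref{prop:rigid}(a), and Theorem \ref{thm:main}(3) applies.
\end{proof}

\begin{Remark}\label{rem:decomposable}
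For a decomposable Cartan matrix, construct $H$ for each component, using the sum of its fundamental weights and omitting the floor. Then take the floor of the total. An arrow involves only one component, and it does not change the pairings with the roots or fundamental weights of the others. So Theorem \ref{thm:main} holds for every $\bG$. The proof of Theorem \ref{thm:order} below does not otherwise use indecomposability.
\end{Remark}

\section{Antisymmetry}

If $\bG$ is symmetrizable, then $P\otimes\QQ$ has a $W$-invariant symmetric form $(\cdot,\cdot)$ with $(\beta^\vee,\beta^\vee)>0$ and $\pa\mu\beta=2(\mu,\beta^\vee)/(\beta^\vee,\beta^\vee)$ for all $\beta\in\Delta$ \cite[\S2.1]{K}. Put $Q(\mu)=(\mu,\mu)$, scaled to be integral on $P$. An arrow of type $(\mu,\beta,k)$ satisfies
\begin{align}\label{eq:Q}
Q(\mu)-Q(\nu)=k(m-k)\,Q(\beta^\vee).
\end{align}

\begin{Theorem}\label{thm:order}
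The Bruhat preorder on $W_P$ is a partial order if and only if $\bG$ is symmetrizable. In that case $\pi^\mu w\mapsto(Q(\mu),\ell(\pi^\mu w))$ is strictly increasing for the lexicographic order on $\ZZ^2$.
\end{Theorem}

\begin{proof}
Let $\bG$ be symmetrizable. By \eqref{eq:Q}, a proper arrow increases $Q$. A vectorial arrow preserves $Q$ and, being finite, increases $\ell$.

Now let $\bG$ be non-symmetrizable. Consider sequences of roots $\beta_1,\dots,\beta_r$, with $r\geq3$, such that $c_{ij}=-\pa{\beta_i^\vee}{\beta_j}\geq0$ for $i\neq j$ and
\begin{align}\label{eq:unbalanced}
c_{12}c_{23}\cdots c_{r1}\neq c_{21}c_{32}\cdots c_{1r}.
\end{align}
Some sequence of simple roots has this property \cite[Exercise 2.1]{K}. Choose a sequence with $r$ minimal. By (F1), both sides of \eqref{eq:unbalanced} are nonzero.

We have $c_{ij}=0$ unless $i,j$ are cyclically consecutive, since otherwise one of the two shorter cycles through $i,j$ would satisfy \eqref{eq:unbalanced}. If $r\geq4$, the sequence $s_{\beta_1}\beta_2,\beta_3,\dots,\beta_r$ again has nonpositive pairings, and it has the same two cyclic products. Hence $r=3$.

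Reversing the order if necessary, assume $c_{12}c_{23}c_{31}<c_{21}c_{32}c_{13}$. We can then choose positive even integers $u_1,u_2,u_3$ for which
\[
e_1=c_{21}u_2-c_{31}u_3,\qquad e_2=c_{32}u_3-c_{12}u_1,\qquad e_3=c_{13}u_1-c_{23}u_2
\]
are positive, hence at least $2$. Put $\mu=u_1\beta_1^\vee-u_2\beta_2^\vee+u_3\beta_3^\vee$, and negate its three coefficients one after another. The $j$th step subtracts $k\beta^\vee$, where $k=2u_j$ and $\beta$ is $\beta_1$, $-\beta_2$, $\beta_3$ respectively. Just before this step, the coweight pairs with $\beta$ to $k+e_j$.

Lemma \ref{lem:translate} therefore gives $\pi^{-\mu}\leq\pi^\mu$. Negating all coweights and roots gives $\pi^\mu\leq\pi^{-\mu}$. Finally $\mu\neq-\mu$, since $\pa\mu{\beta_1}>0$.
\end{proof}

\section{Classification of covers}

Let $\bG$ be symmetrizable. Let $\Gamma$ be a totally ordered abelian group with a least positive element $\mathbf 1$. A \emph{grading} of $W_P$ by $\Gamma$ is a strictly increasing function $L:W_P\to\Gamma$ such that every cover raises $L$ by $\mathbf 1$. Then $y$ covers $x$ if and only if $x<y$ and $L(y)=L(x)+\mathbf 1$.

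\subsection{Affine and hyperbolic type}

In affine type, put $F(\mu)=Q(\mu)$ if $\mu$ has level zero, and $F(\mu)=0$ otherwise.

In hyperbolic type, $P\otimes\RR$ is the direct sum of the span $V$ of the coroots and the space of $W$-fixed vectors. Choose the form with the latter as its radical, and put $F(\mu)=\max(Q(\mu),0)$. We use the following facts from \cite[\S\S5.2 and 5.10]{K}. The form is Lorentzian on $V$. The set $\{Q\leq0\}$ in $V$ is the union of two opposite convex cones $\pm K$, where $K$ consists of nonnegative combinations of simple coroots. A coweight $\mu$ lies in $\cT\cup-\cT$ if and only if $Q(\mu)\leq0$.

\begin{Theorem}\label{thm:graded}
Let $\bG$ be of affine or symmetrizable hyperbolic type. Then
\[
L(\pi^\mu w)=(F(\mu),\ell(\pi^\mu w))
\]
is a grading of $W_P$ by $\ZZ^2$, ordered lexicographically. The covers are exactly the arrows $x\to y$ with $\#E(x,y)=1$.
\end{Theorem}

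\begin{proof}
It suffices to show that $F$ is constant along finite arrows and strictly increasing along infinite ones. Indeed, $L$ is then strictly increasing by Theorem \ref{thm:main}(1). An arrow with $\#E=1$ raises $L$ by $(0,1)$, so it is a cover. By parts (2) and (3) of that theorem there are no other covers.

In affine type, arrows preserve the level. All arrows of nonzero level are finite, and we saw after Proposition \ref{prop:rigid} that all proper arrows of level zero are infinite. So \eqref{eq:Q} gives the claim.

In hyperbolic type, arrows with $Q(\mu)\leq0$ are finite and have $F=0$ at both ends. By \eqref{eq:Q}, it remains to prove that $C(\mu,\beta)$ is infinite when $Q(\mu)>0$ and $m=\pa\mu\beta\neq0$. We may project $\mu$ to $V$. Write $\mu=\mu_0+\frac m2\beta^\vee$ with $\mu_0\perp\beta^\vee$.

There is $\tau\in V$ with $\tau\perp\beta^\vee$, $Q(\tau)=-Q(\beta^\vee)$ and $|(\mu_0,\tau)|<\frac{|m|}2Q(\beta^\vee)$. If $Q(\mu_0)<0$, take $\tau$ proportional to $\mu_0$ and use $Q(\mu)>0$. If $Q(\mu_0)\geq0$, then $(\mu_0,\tau)$ can be made arbitrarily small. One of the null vectors $\xi=\pm(\tau+\beta^\vee)$ lies in $K$, and it satisfies
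\begin{align}\label{eq:null}
(\mu,\xi)(s_\beta\mu,\xi)<0 .
\end{align}

The null rays of $K$ form a sphere, and \eqref{eq:null} is an open condition on it. By cutting off a small cap, we find $\lambda\in P$ with $Q(\lambda)>0$ such that \eqref{eq:null} holds on every null ray of $K$ where $(\lambda,\cdot)\leq0$. Since $\lambda\notin\cT$, infinitely many $\gamma\in\Delta^+$ satisfy $(\lambda,\gamma^\vee)<0$. The values $Q(\gamma^\vee)$ are bounded, so the rays of these coroots accumulate only in the cap. Hence almost all of these roots lie in $C(\mu,\beta)$.
\end{proof}

\subsection{Two counterexamples}

\begin{Theorem}\label{thm:counter}
There are Kac-Moody groups with symmetric Cartan matrices, of ranks four and five respectively, with the following properties.
\begin{enumerate}
\item Two elements of $W_P$ are joined both by a finite chain of covers and by an infinite chain. In particular $W_P$ has no grading.
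\item Some arrow $x\to y$ with $\#E(x,y)=1$ is not a cover.
\end{enumerate}
\end{Theorem}

Both diagrams are stars. The nodes are $0,1,\dots,r$, and the only nonzero off-diagonal entries are $\pa{\alpha_0^\vee}{\alpha_i}=\pa{\alpha_i^\vee}{\alpha_0}=-b_i$. All real coroots have the same norm, which we normalize to $2$. Every positive root other than $\alpha_1,\dots,\alpha_r$ has the form $\gamma=\sum c_i\alpha_i$ with $c_0>0$.

\begin{Lemma}\label{lem:star}
For such $\gamma$, the integers $d_i=\min(c_i,\,b_ic_0-c_i)$, $1\leq i\leq r$, are nonnegative and satisfy $\sum_ib_id_i<2c_0$.
\end{Lemma}

\begin{proof}
The coefficient of $\alpha_i$ in the positive root $s_i\gamma$ is $b_ic_0-c_i$, so $d_i\geq0$. The equation $\pa{\gamma^\vee}{\gamma}=2$ reads $\sum_{i\geq1}c_i(b_ic_0-c_i)=c_0^2-1$, and the $i$th term is at least $d_ib_ic_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
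Take $(b_1,b_2,b_3)=(1,6,3)$. For $\gamma$ as in Lemma \ref{lem:star} we have $d_3<c_0$, so
\[
|\pa{\alpha_1^\vee}\gamma|\leq c_0,\qquad|\pa{\alpha_3^\vee}\gamma|=3c_0-2d_3\geq c_0+2 .
\]
Hence for $\lambda=j\alpha_1^\vee+N\alpha_3^\vee$ with $|j|<|N|$,
\begin{align}\label{eq:sign}
|\pa\lambda\gamma|>2|N|,\qquad\text{and $\pa\lambda\gamma$ has the sign of $N\pa{\alpha_3^\vee}\gamma$.}
\end{align}
For $j\neq0$ it follows that $C(\lambda,\alpha_1)=\{\pm\alpha_1\}$, while $C(\lambda,\alpha_3)$ is infinite.

In the following table, coweights are written in the basis $\alpha_0^\vee,\dots,\alpha_3^\vee$, and $\nu_{i+1}=\nu_i-k\beta^\vee$. The root in the third row is $s_1s_3s_0\alpha_2$, and the one in the fourth is $-s_0\alpha_2$.
\[
\begin{array}{c|c|c|c|c}
i&\nu_i&\beta&\pa{\nu_i}\beta&k\\\hline
0&(0,61,0,62)&-\alpha_0&247&6\\
1&(6,61,0,62)&-\alpha_2&36&33\\
2&(6,61,33,62)&6\alpha_0+6\alpha_1+\alpha_2+18\alpha_3&36&7\\
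3&(-36,19,26,-64)&-6\alpha_0-\alpha_2&62&6\\
4&(0,19,32,-64)&\alpha_2&64&32\\
5&(0,19,0,-64)&-\alpha_3&128&126\\
6&(0,19,0,62)&&&
\end{array}
\]
By Lemma \ref{lem:translate} there is a path from $\pi^{\nu_6}$ to $\pi^{\nu_0}$ containing an arrow of type $(\nu_5,-\alpha_3,1)$. This arrow is infinite, so there is an infinite chain between the two elements.

Now put $\lambda_j=j\alpha_1^\vee+62\alpha_3^\vee$. The $42$ arrows of types $(\lambda_j,\alpha_1,1)$, for $20\leq j\leq61$, form another path from $\pi^{\nu_6}$ to $\pi^{\nu_0}$. Fix one of these arrows, and consider any path between its two ends. Along that path $Q$ increases by $2(2j-1)\leq242$ in total.

The highest proper arrow on the path has type $(u\lambda_j,u\gamma,k)$ for some $u\in W$ and some $\gamma$ with $\pa{\lambda_j}\gamma\geq2$. By \eqref{eq:Q} it raises $Q$ by at least $2(\pa{\lambda_j}\gamma-1)$. If $\gamma\neq\alpha_1$, then either $\gamma=\alpha_3$ or \eqref{eq:sign} applies to $\pm\gamma$. In both cases $\pa{\lambda_j}\gamma\geq124$, which is too large. So $\gamma=\alpha_1$. This arrow is finite and accounts for the whole increase of $Q$, so the other arrows are vectorial.

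By Theorem \ref{thm:main}(1), each of the $42$ intervals therefore has finite length. Concatenating longest chains in them gives a finite chain of covers from $\pi^{\nu_6}$ to $\pi^{\nu_0}$. If it has $n$ steps and $L$ is a grading, then $L(\pi^{\nu_0})-L(\pi^{\nu_6})=n\cdot\mathbf 1$. This is incompatible with an infinite chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Take $(b_1,\dots,b_4)=(1,7,7,7)$, and let $P$ contain the fundamental coweights. In the next table, coweights are given by their values on $\alpha_0,\dots,\alpha_4$, and $\mu_{i+1}=\mu_i-k\beta^\vee$.
\[
\begin{array}{c|c|c|c|c}
i&\mu_i&\beta&\pa{\mu_i}\beta&k\\\hline
0&(-147,27,22,4,-10)&\alpha_0+7\alpha_2&7&1\\
1&(-100,28,15,11,-3)&\alpha_0+\alpha_1+7\alpha_3&5&1\\
2&(-52,27,22,4,4)&\alpha_0+\alpha_1+7\alpha_4&3&1\\
3&(-4,26,29,11,-3)&-\alpha_0&4&2\\
4&(0,24,15,-3,-17)&-\alpha_0-\alpha_1-7(\alpha_2+\alpha_3+\alpha_4)&11&1
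\end{array}
\]
Adding the steps gives $\mu_5=\mu_0-\alpha_1^\vee$. Consider the arrow $x=\pi^{\mu_5}s_1\to y=\pi^{\mu_0}$, of type $(\mu_0,\alpha_1,1)$.

Let $\gamma$ be as in Lemma \ref{lem:star}. For $i\geq2$, the coefficient $c_i$ is at distance $d_i$ from $0$ or from $7c_0$. Therefore
\[
\pa{\mu_0}\gamma=c_0f+27c_1+e,\qquad |e|\leq22(d_2+d_3+d_4)<7c_0 .
\]
Here $f$ does not depend on $c_1$, and it equals $-147$ plus $7$ times a subset sum of $\{22,4,-10\}$. Thus
\[
f\in\{35,\ 7,\ -35,\ -63,\ -119,\ -147,\ -189,\ -217\}.
\]
Since $0\leq c_1\leq c_0$, the sign of $\pa{\mu_0}\gamma$ is that of $f$. The reflection $s_1$ changes only $c_1$, and it fixes $\alpha_2,\alpha_3,\alpha_4$. Hence $C(\mu_0,\alpha_1)=\{\pm\alpha_1\}$, and Proposition \ref{prop:count} gives
\[
\#E(x,y)=0-1+(27-25)=1 .
\]

Put $\eta=\alpha_0+7\alpha_3$. Then $\pa{\mu_0}\eta=-119$, $\pa{\mu_3}\eta=73$ and $s_{\eta+\alpha_1}=s_\eta s_1s_\eta$. We claim that
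\[
y>\pi^{\mu_0}s_\eta>\pi^{\mu_1}s_\eta>\pi^{\mu_2}s_\eta s_1>\pi^{\mu_3}s_\eta s_1>\pi^{\mu_3}s_1>\pi^{\mu_4}s_1>x .
\]
The first, third and fifth relations are arrows of types $(\mu_0,-\eta,0)$, $(\mu_1,\eta+\alpha_1,1)$ and $(\mu_3,\eta,0)$. For the fifth, note that $(s_\eta s_1)^{-1}\eta=-\eta-\alpha_1<0$. The other four follow from Lemma \ref{lem:translate} and the table. So $y$ does not cover $x$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorems \ref{thm:graded} and \ref{thm:counter} leave a range of types undecided. Every indecomposable Cartan matrix of rank two is of finite, affine or symmetrizable hyperbolic type, so the first open case has rank three.

\begin{Question}
For which symmetrizable $\bG$ is $W_P$ graded? Is it always graded in rank three?
\end{Question}

Intervals in $\WT$ are finite sets \cite{HP}. Our results control only the lengths of chains.

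\begin{Question}
Which intervals of finite length in $W_P$ have finitely many elements?
\end{Question}

\begin{thebibliography}{DLM}

\bibitem[B]{B} N. Bardy, \emph{Syst\`emes de racines infinis}, M\'em. Soc. Math. Fr. (N.S.) \textbf{65} (1996).

\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori-Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016), 347--442.

\bibitem[DLM]{DLM} D. Davis, I. Losev and C. Morton-Ferguson, \emph{A bar operation on the double affine Hecke algebra}, arXiv:2609.23866.

\bibitem[D]{D} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals II: twisted Bruhat orders}, Contemp. Math. \textbf{139} (1992), 141--165.

\bibitem[HP]{HP} A. H\'ebert and P. Philippe, \emph{Quantum roots for Kac-Moody root systems and finiteness properties of the Kac-Moody affine Bruhat order}, arXiv:2405.12559.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

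\bibitem[M]{M} D. Muthiah, \emph{On Iwahori-Hecke algebras for $p$-adic loop groups: double coset basis and Bruhat order}, Amer. J. Math. \textbf{140} (2018), 221--244.

\bibitem[MO]{MO} D. Muthiah and D. Orr, \emph{On the double-affine Bruhat order: the $\eps=1$ conjecture and classification of covers in ADE type}, Algebr. Comb. \textbf{2} (2019), 197--216.

\bibitem[P]{P} P. Philippe, \emph{Grading of affine Weyl semi-groups of Kac-Moody type}, arXiv:2306.04514.

\bibitem[R]{R} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem[W]{W} A. Welch, \emph{Double affine Bruhat order}, arXiv:1911.07235.

\end{thebibliography}

\end{document}
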